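\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
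\newcommand{\hL}{\widehat{\Lambda}}

\begin{document}
\title[Bounded Betti numbers and the noetherian property]{A non-noetherian Artin-Schelter Gorenstein domain with bounded Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of the definition of Artin-Schelter regularity can be given up before the conjectured noetherian property fails.
We construct a connected graded Koszul Artin-Schelter Gorenstein domain of finite GK-dimension which is not noetherian, although the Betti numbers of its trivial module are bounded.
From its Koszul dual we obtain a local Frobenius algebra of finite complexity, with the Hilbert series of an exterior algebra, whose Ext algebra is not noetherian. This algebra has quadratic relations together with a single cubic one.
The construction passes through a twisted Calabi-Yau algebra on two vertices.
\end{abstract}

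\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Artin and Schelter asked in \cite{AS} whether their regular algebras are noetherian, and the question remains one of the central problems on noncommutative graded rings; see \cite{Ro} for a survey. Reyes and Rogalski \cite{RR2} put forward the same expectation for graded twisted Calabi-Yau algebras of finite Gelfand-Kirillov (GK) dimension, along with the conjecture that their GK-dimension equals their global dimension. The purpose of this paper is to show that, for connected algebras, two of the mildest weakenings of regularity already allow non-noetherian examples. Throughout, $k$ is an algebraically closed field which is not algebraic over a finite field.

Let us recall the definitions. An $\N$-graded algebra $R$ is \emph{connected} if $R_0=k$. It is \emph{Artin-Schelter (AS) Gorenstein} of dimension $d$ if, on each side, $R$ has injective dimension $d$, the space $\Ext^d_R(k,R)$ is one-dimensional, and $\Ext^i_R(k,R)=0$ for $i\ne d$. It is \emph{AS regular} if its global dimension and GK-dimension are finite as well. The \emph{Betti numbers} of $R$ are $b_n=\dim_k\Ext^n_R(k,k)$, and the \emph{complexity} of $R$ is the least $c$ such that $b_n=O(n^{c-1})$, if there is one.

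Finite global dimension means that the Betti numbers are eventually zero. The first weakening is to ask only that they be bounded, as they are for a commutative hypersurface. The second comes from Koszul duality. A finitely generated Koszul algebra of finite global dimension is AS Gorenstein exactly when its dual is Frobenius \cite[Proposition 5.10]{Sm}. For Koszul algebras, then, the conjecture of Artin and Schelter reads as follows:
\begin{quote}
\emph{If $E$ is a connected graded Koszul Frobenius algebra of finite complexity, then $\Ext_E(k,k)$ is noetherian.}
\end{quote}
One can ask whether the word ``Koszul'' is needed. For commutative $E$ it is not, since finite complexity then characterizes complete intersections \cite{Gu}.

Our main theorems deal with these two weakenings in turn.

\begin{theorem}
\label{thm:main1}
(Propositions~\ref{prop:koszul}, \ref{prop:gorenstein}, \ref{prop:noeth}, and~\ref{prop:dual})
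There is a connected graded Koszul domain $R$, with $6$ generators and $15$ relations, which has the following properties.
\begin{enumerate}
\item $R$ is AS Gorenstein of dimension $4$.
\item $h_R(t)=(1+t^3)/(1-t)^6$, so that $\GKdim(R)=6$.
\item The Betti numbers of $R$ are $1,6,15,21,21,21,22,21,21,22,\dots$, and $\Ext_R(k,k)$ is a finite module over a central polynomial ring in one variable.
\item $R$ is neither left nor right noetherian.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:main2}
(Theorem~\ref{thm:frobenius})
There is a connected graded Frobenius algebra $E$ with $h_E(t)=(1+t)^6$, defined by $21$ quadratic relations and one cubic relation, such that $E$ has complexity $7$ and $\Ext_E(k,k)$ is neither left nor right noetherian.
\end{theorem}

The algebra $R$ is a corner $eAe$ of a prime twisted Calabi-Yau algebra $A$ on two vertices (Proposition~\ref{prop:cy}). It follows that $A$ has global dimension $4$ and GK-dimension $6$ and is not noetherian, so neither expectation of \cite{RR2} holds for it (Remark~\ref{rem:A}).

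We stress that we do not settle the question of Artin and Schelter itself. The algebra $R$ has infinite global dimension, $E$ is not Koszul, and $A$ is not connected. Our results show that an affirmative answer would have to distinguish regular algebras from each of these close neighbors.

Kirkman, Kuzmanovich, and Zhang \cite{KKZ} compared several notions of noncommutative complete intersection. They observed that an Ext algebra of finite GK-dimension need not be noetherian \cite[Example 6.2]{KKZ}, and Theorem~\ref{thm:main2} shows that this happens for a local Frobenius algebra. They also asked whether an algebra whose Ext algebra has GK-dimension one must be a hypersurface in a noetherian AS regular algebra \cite[Section 1]{KKZ}. By Theorem~\ref{thm:main1}, the answer is negative even for Koszul AS Gorenstein domains of finite GK-dimension.

The closest precursor of our construction is the non-noetherian Koszul domain of global dimension $4$ that appears in \cite[Proposition 7.6]{YZ} and is the starting point of \cite{RS}. That algebra is not AS Gorenstein. Our algebra $R$ fails to be noetherian for a similar reason, and the work lies in arranging the Gorenstein condition at the same time. To do so we use a bimodule algebra on $\mathbb{P}^1$ in the sense of \cite{AV, VdB}, whose relations come from the potential
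\[
(z-a)x_1x_2x_3-(z-b)x_1x_3x_2 .
\]
Here the $x_i$ move the coordinate $z$ along infinite orbits. Along a typical orbit one sees the hexagonal dimer model \cite{Br}, and along two special orbits the coefficient of a single face vanishes. In Section~\ref{sec:lattices} we show that a Poincar\'e-Birkhoff-Witt argument in the style of \cite{Pr} survives this degeneration, provided that the order of the variables is allowed to vary along the orbit. We construct $A$ in Section~\ref{sec:cy}, study $R$ in Section~\ref{sec:corner}, and construct $E$ in Section~\ref{sec:dual}. The passage from a Calabi-Yau algebra to the stable category of a corner follows a pattern familiar from \cite{AIR}, but we give direct arguments because our rings are not noetherian.

\section{Lattices over the projective line}
\label{sec:lattices}

In this section, we define a sheaf of algebras on $\mathbb{P}^1$ and prove that its Koszul complexes are exact.

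Let $\eps_1,\eps_2,\eps_3$ be the standard basis of $\Z^3$. For $S\subseteq\{1,2,3\}$ write $\eps_S=\sum_{i\in S}\eps_i$, and put $\one=(1,1,1)$ and $|\alpha|=\alpha_1+\alpha_2+\alpha_3$. Our hypothesis on $k$ lets us choose $q_1,q_2,a,b\in k^\times$ with $q_1$, $q_2$, and $a/b$ multiplicatively independent. Set $q_3=(q_1q_2)^{-1}$ and $q^\alpha=\prod_i q_i^{\alpha_i}$. Then $q^\alpha=1$ if and only if $\alpha\in\Z\one$, and $q^\alpha a\neq b$ for all $\alpha$.

Let $K=k(z)$, and let $D=K[g^{\pm1}][x_1^{\pm1}][x_2^{\pm1}]$ be the iterated skew Laurent ring in which $g$ is central and
\[
x_if(z)=f(q_iz)x_i\quad(f\in K),\qquad (z-a)x_1x_2=(q_2z-b)x_2x_1 .
\]
Define $x_3\in D$ by $g=(z-a)x_1x_2x_3$, so that $x_3f(z)=f(q_3z)x_3$. The ring $D$ is a domain. It is $\Z^3$-graded with $x_i\in D_{\eps_i}$, and each $D_\alpha$ is one-dimensional over $K$. Conjugating the central element $g$ by the $x_i$ gives
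\begin{equation}
\label{eq:six}
\begin{aligned}
g&=(z-a)x_1x_2x_3=(q_2q_3z-a)x_2x_3x_1=(q_3z-a)x_3x_1x_2\\
&=(z-b)x_1x_3x_2=(q_2q_3z-b)x_3x_2x_1=(q_2z-b)x_2x_1x_3 .
\end{aligned}
\end{equation}
Let $p_{ijl}$ be the root of the coefficient of $x_ix_jx_l$ in \eqref{eq:six}. These are six distinct points of $k^\times$:
\[
p_{123}=a,\quad p_{231}=q_1a,\quad p_{312}=q_1q_2a,\quad
p_{132}=b,\quad p_{321}=q_1b,\quad p_{213}=q_1q_3b .
\]

\begin{definition}
Let $X=\mathbb{P}^1$, with coordinate $z$. A \emph{lattice of weight $\alpha$} is a subsheaf $\cL=\cO(\Delta)x$ of the constant sheaf $D_\alpha$ on $X$, where $\Delta$ is a divisor and $0\neq x\in D_\alpha$. Its \emph{degree} is $\deg\cL=\deg\Delta$. If $\cM$ has weight $\beta$, the \emph{product} $\cL\cM$ is the lattice of weight $\alpha+\beta$ with stalks
\[
(\cL\cM)_p=\cL_p\,\cM_{q^\alpha p}.
\]
\end{definition}

Since $x\cO_{q^\alpha p}=\cO_px$, this product makes the lattices into a group with identity $\cO$, on which the degree is additive. Multiplication by a fixed lattice is a pullback along an automorphism of $X$ followed by tensoring with a line bundle. Hence it preserves exact sequences, as well as inclusions, finite sums, and finite intersections of lattices of a given weight. We also have $H^0(\cL)H^0(\cM)\subseteq H^0(\cL\cM)$ inside $D$.

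The lattice $\cH=\cO(\infty)$ of weight $0$ is central. For each lattice $\cL$ there is an exact \emph{Euler sequence}
\[
0\to\cH^{-1}\cL\to\cL^{\oplus2}\to\cH\cL\to0,
\]
whose maps are left multiplication by $(z,-1)^T$ and by $(1,z)$. There is a similar sequence using right multiplication.

\begin{definition}
Let $\cV_i=\cH x_i$. A word $i_1\cdots i_n$ in the letters $1,2,3$ has weight $\sum_m\eps_{i_m}$ and determines the lattice $\cV_{i_1}\cdots\cV_{i_n}$. For $\alpha\in\N^3$, let $\cB_\alpha$ be the sum of the lattices of all words of weight $\alpha$, and let $\cB_\alpha=0$ for $\alpha\notin\N^3$. For $S\subseteq\{1,2,3\}$, let $\cE_S$ be the intersection of the lattices of all words of weight $\eps_S$. We abbreviate $\cE=\cE_{\{1,2,3\}}$.
\end{definition}

Clearly $\cB_0=\cE_\emptyset=\cO$ and $\cB_\alpha\cB_\beta\subseteq\cB_{\alpha+\beta}$, and $\deg\cB_\alpha\geq|\alpha|$ for $\alpha\in\N^3$.

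\begin{lemma}
\label{lem:frob}
Let $\{i,j,l\}=\{1,2,3\}$.
\begin{enumerate}
\item We have $(\cV_j\cV_i)_p\subseteq(\cV_i\cV_j)_p$ at every point $p\neq p_{jil}$.
\item For every $S$ with complement $S^c$ we have $\cE_S\cE_{S^c}=\cE=\cH^2g$. In particular, $\deg\cE_S=0,1,1,2$ for $|S|=0,1,2,3$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:six}, $\cV_i\cV_j\cV_l=\cO(2\infty+p_{ijl})g$. Comparing this with $\cV_j\cV_i\cV_l$ and cancelling $\cV_l$ proves (1). The six points $p_{ijl}$ are distinct, so any two of these six lattices intersect in $\cH^2g$. Each of $\cV_i\cE_{\{j,l\}}$ and $\cE_{\{j,l\}}\cV_i$ is such an intersection, which proves (2).
\end{proof}

The next lemma is the only place where we use the independence of the parameters.

\begin{lemma}
\label{lem:sort}
For each $p\in X$ there is a vector $y\in\Z^3$, with entries distinct modulo $3$, such that for all $\gamma\in\Z^3$ and $i\neq j$,
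\[
y_i+3\gamma_i<y_j+3\gamma_j\quad\Longrightarrow\quad(\cV_j\cV_i)_{q^\gamma p}\subseteq(\cV_i\cV_j)_{q^\gamma p}.
\]
\end{lemma}

\begin{proof}
If the orbit $\{q^\gamma p\}$ contains neither $a$ nor $b$, then any $y$ will do, by Lemma~\ref{lem:frob}(1). If $y$ works for $p$, then $y+3\delta$ works for $q^\delta p$. So we may assume that $p=a$ or $p=b$, and we must check that $y_j+3\gamma_j<y_i+3\gamma_i$ whenever $q^\gamma p=p_{jil}$. This inequality depends only on $\gamma$ modulo $\Z\one$.

For $p=a$, take $y=(1,2,3)$. The orbit contains only $p_{123}$, $p_{231}$, $p_{312}$ among the six points. At these, up to a multiple of $\one$, the vector $y+3\gamma$ is $(1,2,3)$, $(4,2,3)$, $(4,5,3)$, and the inequality holds in each case. For $p=b$, take $y=(1,3,2)$. The relevant points are now $p_{132}$, $p_{321}$, $p_{213}$, with vectors $(1,3,2)$, $(4,3,2)$, $(4,3,5)$, and the inequality again holds.
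\end{proof}

Fix $p$ and $y$ as in the lemma. In any word, give the $(m+1)$st occurrence of the letter $i$ the \emph{label} $y_i+3m$. The labels are distinct, and the set of labels depends only on the weight of the word. By Lemma~\ref{lem:sort}, interchanging two adjacent letters so as to put their labels in increasing order can only enlarge the stalk at $p$. We conclude:
\begin{equation}
\label{eq:sorted}
\parbox{0.85\textwidth}{$(\cB_\alpha)_p$ is the stalk of the word of weight $\alpha$ with increasing labels, and $(\cE_S)_p$ is the stalk of the word of weight $\eps_S$ with decreasing labels.}
\end{equation}

For $i\in S$, the lattice $\cE_S$ lies in both $\cE_{S\setminus i}\cV_i$ and $\cV_i\cE_{S\setminus i}$. For $\alpha\in\Z^3$ we therefore have complexes $\cK_\alpha$ and $\cK'_\alpha$ whose terms in homological degree $m$ are
\[
\bigoplus_{|S|=m}\cE_S\cB_{\alpha-\eps_S}\qquad\text{and}\qquad\bigoplus_{|S|=m}\cB_{\alpha-\eps_S}\cE_S .
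\]
The differentials are the inclusions from the summand for $S$ to the summands for $S\setminus i$, with the usual Koszul signs.

\begin{proposition}
\label{prop:exact}
The complexes $\cK_\alpha$ and $\cK'_\alpha$ are exact for $\alpha\neq0$, while $\cK_0=\cK'_0=\cO$.
\end{proposition}

\begin{proof}
We may assume that $0\neq\alpha\in\N^3$. Let $I=\{i\mid\alpha_i>0\}$, and note that only the summands with $S\subseteq I$ are nonzero. Fix $p$ and $y$. It is enough to find $i\in I$ such that, for every $S\subseteq I\setminus i$, the summands for $S$ and $S\cup i$ have the same stalk at $p$. The stalk of the complex is then the cone of an isomorphism.

For $\cK_\alpha$, choose $i\in I$ with $y_i$ least. The decreasing word of weight $\eps_{S\cup i}$ ends in $i$, so $\cE_{S\cup i}$ and $\cE_S\cV_i$ agree at $p$ by \eqref{eq:sorted}. At the point $q^{\eps_S}p$ we may use the vector $y+3\eps_S$, whose $i$th entry is still the least among those indexed by $I$. The increasing word of weight $\alpha-\eps_S$ thus begins with $i$, and $\cB_{\alpha-\eps_S}$ agrees with $\cV_i\cB_{\alpha-\eps_{S\cup i}}$ at that point. Multiplying gives the required equality.

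For $\cK'_\alpha$, choose $i\in I$ with $y_i+3\alpha_i$ greatest, and put $\gamma=\alpha-\eps_{S\cup i}$. At $p$, the increasing word of weight $\alpha-\eps_S$ ends in $i$, so $\cB_{\alpha-\eps_S}$ agrees with $\cB_\gamma\cV_i$. At $q^\gamma p$, each letter $j\in S\cup i$ has label $y_j+3\alpha_j-3$, so $\cE_{S\cup i}$ agrees with $\cV_i\cE_S$. The equality follows as before.
\end{proof}

\section{A twisted Calabi-Yau algebra on two vertices}
\label{sec:cy}

We now take global sections. For $j\in\Z$ let
\[
M_j=\bigoplus_{\alpha\in\N^3}H^0(\cH^j\cB_\alpha)\subseteq D,
\]
so that $M_iM_j\subseteq M_{i+j}$. The algebras we will study are
\[
R=M_0\qquad\text{and}\qquad A=\begin{pmatrix}M_0&M_{-1}\\M_1&M_0\end{pmatrix}.
\]
Both are $\N^3$-graded, and we regard them as $\N$-graded by $|\alpha|$. Shifts are defined by $N(\beta)_\alpha=N_{\alpha+\beta}$. The algebra $R$ is a connected graded domain. The algebra $A$ is locally finite, and $A_0$ is the path algebra of the Kronecker quiver. Let $e_0,e_1\in A_0$ be the diagonal idempotents, so that $R=e_0Ae_0$, and let $S_0,S_1$ be the corresponding one-dimensional graded right modules. Since $D$ is a domain and every $e_iAe_j$ is nonzero, $A$ is prime.

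We will use the following criterion \cite[Theorem 6.3]{RR2}, \cite[Proposition 3.18]{RR1}. Let $A$ be a locally finite graded algebra whose graded simple modules are one-dimensional. Suppose that each of them has projective dimension $d$, that $\Ext^i_A(-,A)$ vanishes on them for $i\neq d$, and that $\Ext_A^d(-,A)$ gives a bijection, up to shifts, onto the graded simple modules on the other side. Then $A$ is twisted Calabi-Yau of dimension $d$. In particular $A$ has projective dimension $d$ as a bimodule, so every $A$-module has projective dimension at most $d$.

\begin{proposition}
\label{prop:cy}
Write $P_j=e_jA$, and let $S$ run over the two-element subsets of $\{1,2,3\}$.
\begin{enumerate}
\item The simple modules have projective resolutions
\begin{gather}
\label{eq:res0}
0\to P_0(-\one)\to P_1(-\one)^{\oplus2}\to\bigoplus_SP_1(-\eps_S)\to\bigoplus_iP_1(-\eps_i)\to P_0\to S_0\to0,\\
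\label{eq:res1}
0\to P_1(-\one)\to\bigoplus_SP_0(-\eps_S)\to\bigoplus_iP_0(-\eps_i)\to P_0^{\oplus2}\to P_1\to S_1\to0.
\end{gather}
\item The space $\Ext^m_A(S_i,P_j)$ is $k(\one)$ if $m=4$ and $i=j$, and is zero otherwise. The same holds for left modules.
\item $A$ is twisted Calabi-Yau of dimension $4$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For a lattice $\cL$, define a right $A$-module of row vectors and a left $A$-module of column vectors, with entries in $D$, by
\[
P(\cL)=\bigoplus_\alpha\bigl(H^0(\cL\cB_\alpha),\ H^0(\cH^{-1}\cL\cB_\alpha)\bigr),\qquad
P'(\cL)=\bigoplus_\alpha\begin{pmatrix}H^0(\cB_\alpha\cL)\\H^0(\cH\cB_\alpha\cL)\end{pmatrix}.
\]
Suppose that $\cL$ has weight $\beta$ and degree $j\in\{0,1\}$. Then $\cL=x\cH^j$ for some $x\in D_\beta$. Identifying $P_j$ with a row of $A$, we get
\[
P(\cL)=xP_j\cong P_j(-\beta),\qquad\Hom_A(P(\cL),A)=Ae_jx^{-1}=P'(\cL^{-1}).
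\]

Splicing the differentials of the $\cK_\alpha$ with the Euler sequence gives two complexes
\begin{gather}
\label{eq:C0}
P(\cH^{-2}\cE)\to P(\cH^{-1}\cE)^{\oplus2}\to\bigoplus_SP(\cE_S)\to\bigoplus_iP(\cV_i)\to P(\cO),\\
\label{eq:C1}
P(\cH^{-1}\cE)\to\bigoplus_SP(\cH^{-1}\cE_S)\to\bigoplus_iP(\cH^{-1}\cV_i)\to P(\cO)^{\oplus2}\to P(\cH).
\end{gather}
Their maps are left multiplication by matrices with entries in $\{0,\pm1,\pm z\}$. By Lemma~\ref{lem:frob}(2), the lattices in \eqref{eq:C0} have degrees $0,1,1,1,0$ and those in \eqref{eq:C1} have degrees $1,0,0,0,1$. So the terms are as in \eqref{eq:res0} and \eqref{eq:res1}.

Consider one of the two coordinates of either complex in a weight $\alpha\neq0$. It consists of the global sections of a bounded complex of sheaves, obtained by splicing a twist of $\cK_\alpha$ with an Euler sequence. That complex is exact by Proposition~\ref{prop:exact}. Its terms are sums of line bundles of degree at least $-1$, which have no higher cohomology, so the complex of sections is exact too.

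In weight $0$, the complex \eqref{eq:C0} is just $(k,0)$ in the last position. The complex \eqref{eq:C1} is the map $(k,0)^{\oplus2}\to(k+kz,k)$, which is injective with cokernel $(0,k)$. This proves (1).

(2) Apply $\Hom_A(-,A)$ to \eqref{eq:C0} and \eqref{eq:C1}, and multiply the resulting complexes by $g$. Lemma~\ref{lem:frob}(2) gives $\cE_T^{-1}g=\cH^{-2}\cE_{T^c}$ for every subset $T$. Up to changes of sign and of basis in the summands, we therefore obtain
\begin{gather*}
P'(\cH^{-2}\cE)\to\bigoplus_SP'(\cH^{-2}\cE_S)\to\bigoplus_iP'(\cH^{-2}\cV_i)\to P'(\cH^{-1})^{\oplus2}\to P'(\cO),\\
P'(\cH^{-3}\cE)\to P'(\cH^{-2}\cE)^{\oplus2}\to\bigoplus_SP'(\cH^{-1}\cE_S)\to\bigoplus_iP'(\cH^{-1}\cV_i)\to P'(\cH^{-1}).
\end{gather*}
These are built by splicing twists of the $\cK'_\alpha$ with the right-handed Euler sequence. All line bundles involved again have degree at least $-1$, so both complexes are exact in nonzero weights. In weight $0$ their only homology is in the last position, where it is $(k,0)^T$ and $(0,k)^T$ respectively.

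Undoing the multiplication by $g$ proves the assertion for right modules. We have also found projective resolutions of the two simple left modules. Their duals are shifts of \eqref{eq:C0} and \eqref{eq:C1}, which proves the assertion for left modules.

(3) This follows from (1), (2), and the criterion above.
\end{proof}

\section{The connected corner}
\label{sec:corner}

In this section, we prove the assertions of Theorem~\ref{thm:main1} other than the one about the Ext algebra. Let $M=M_1=e_1Ae_0$, regarded as a right $R$-module. Multiplying \eqref{eq:res1} and \eqref{eq:res0} on the right by $e_0$ gives exact sequences
\begin{gather}
\label{eq:M}
0\to M(-\one)\to\bigoplus_SR(-\eps_S)\to\bigoplus_iR(-\eps_i)\to R^{\oplus2}\to M\to0,\\
\label{eq:k}
0\to R(-\one)\to M(-\one)^{\oplus2}\to\bigoplus_SM(-\eps_S)\to\bigoplus_iM(-\eps_i)\to R\to k\to0.
\end{gather}

\begin{proposition}
\label{prop:koszul}
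The algebra $R$ is Koszul, with
\[
h_R(t)=\frac{1+t^3}{(1-t)^6}\qquad\text{and}\qquad\sum_{n\geq0}b_nt^n=\frac{(1+t)^6}{1-t^3}.
\]
\end{proposition}

\begin{proof}
Splicing copies of \eqref{eq:M} gives a linear free resolution of $M$, with ranks $2,3,3,2,3,3,\dots$. Thus every term of \eqref{eq:k} has a linear resolution by finitely generated free modules, and the term in homological position $m$ is generated in degree at most $m$. It follows that $\Tor^R_n(k,k)$ is finite-dimensional and lies in degrees at most $n$. So $R$ is Koszul.

From \eqref{eq:M} we read off $(1+t^3)h_M=(2-3t+3t^2)h_R$. Since each $\cB_\alpha$ with $\alpha\in\N^3$ is a line bundle of nonnegative degree, we also have $h_M=h_R+(1-t)^{-3}$. Eliminating $h_M$ gives the first formula. The second is the identity $\sum b_nt^n=h_R(-t)^{-1}$, valid for any Koszul algebra.
\end{proof}

To compute Ext groups over $R$, we lift resolutions to $A$.

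\begin{proposition}
\label{prop:gorenstein}
The algebra $R$ is AS Gorenstein of dimension $4$, with $\Ext^4_R(k,R)\cong k(\one)$. Moreover, $\Ext^i_R(M,R)=0$ for all $i>0$.
\end{proposition}

\begin{proof}
We work with right modules; the argument on the left is the same. The last three terms of \eqref{eq:res1} show that $A/Ae_0A\cong k$. Hence any $A$-module $L$ with $Le_0=0$ is a direct sum of copies of $S_1$, and Proposition~\ref{prop:cy}(2) gives
\begin{equation}
\label{eq:vanish}
\Ext^i_A(L,P_0)=0\quad\text{for all }i.
\end{equation}

Let $N$ be any right $R$-module, with free resolution $F$, and put $G=F\otimes_Re_0A$. This is a complex of projective $A$-modules with $Ge_0=F$ and $\Hom_A(G,P_0)=\Hom_R(F,R)$. Its homology in positive degrees is killed by $e_0$. By \eqref{eq:vanish}, the spectral sequence $\Ext^i_A(H_j(G),P_0)\Rightarrow\Ext_R^{i+j}(N,R)$ collapses to
\[
\Ext^i_R(N,R)\cong\Ext^i_A(N\otimes_Re_0A,P_0).
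\]
The right side vanishes for $i>4$, so $R$ has injective dimension at most $4$.

Now suppose that $N=Ye_0$ for an $A$-module $Y$. The multiplication map $N\otimes_Re_0A\to Y$ has kernel and cokernel killed by $e_0$, so $\Ext^i_R(N,R)\cong\Ext^i_A(Y,P_0)$ by \eqref{eq:vanish}. Taking $Y=S_0$ and $Y=P_1$ gives the remaining assertions.
\end{proof}

\begin{proposition}
\label{prop:noeth}
The algebra $R$ is neither left nor right noetherian.
\end{proposition}

\begin{proof}
Let $\cM_n=\cB_{(n,1,0)}$. For $n\geq1$, the complex $\cK_{(n,1,0)}$ is an exact sequence
\[
0\to\cE_{\{1,2\}}\cV_1^{n-1}\to\cV_1\cM_{n-1}\oplus\cV_2\cV_1^n\to\cM_n\to0.
\]
Taking degrees gives $\deg\cM_n=\deg\cM_{n-1}+2$, and so $\deg\cM_n=2n+1$.

Consider the subalgebra $C=\bigoplus_nH^0(\cV_1^n)$ of $R$ and the $C$-bimodule $N=\bigoplus_nH^0(\cM_n)$. The right $C$-submodules
\[
N^{(m)}=\bigoplus_{n<m}H^0(\cM_n)\ \oplus\ \bigoplus_{n\geq m}H^0(\cM_m\cV_1^{n-m})
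\]
form an ascending chain. It is strictly ascending, because $\cM_m\cV_1$ has degree $2m+2$ while $\cM_{m+1}$ has degree $2m+3$. The $\N^3$-grading shows that $N^{(m)}R\cap N=N^{(m)}$. Thus the right ideals $N^{(m)}R$ also form a strictly ascending chain. For left ideals, use the lattices $\cV_1^{n-m}\cM_m$ instead.
\end{proof}

\begin{remark}
\label{rem:A}
Since $R=e_0Ae_0$, the algebra $A$ is not noetherian on either side. The Hilbert series of $M_{\pm1}$ is $h_R(t)\pm(1-t)^{-3}$, so $\GKdim(A)=6$, whereas $A$ has global dimension $4$.
\end{remark}

\section{The Koszul dual and its Frobenius quotient}
\label{sec:dual}

In this last section, we determine the structure of $\Lambda=\Ext_R(k,k)$ and find in it a normal element of degree $3$. The method is to embed $\Lambda$ in the Tate cohomology ring of $k$, in the sense of \cite{Bu}.

Let $\cD$ be the bounded derived category of $\Z^3$-graded right $R$-modules, and let $\cS$ be its Verdier quotient by the perfect complexes. For $\beta\in\Z^3$ write $N\langle\beta\rangle=N(-\beta)[\,|\beta|\,]$. As $R$ is Koszul, $\Lambda=\bigoplus_\beta\Hom_\cD(k,k\langle\beta\rangle)$, and we put
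\[
\hL=\bigoplus_{\beta\in\Z^3}\Hom_\cS(k,k\langle\beta\rangle).
\]
An integer subscript on $\Lambda$ or $\hL$ refers to the total degree $|\beta|$.

We recall how to compute morphisms in $\cS$. Let $L$ be a module with a resolution $F$ by finitely generated graded free modules, with syzygies $\Omega^nL$. The truncation $F_{<n}\to L$ has cone $\Omega^nL[n]$. For $n\gg0$, a given morphism from a perfect complex to $L$ factors uniquely through this truncation. Consequently, for any graded module $N$,
\[
\Hom_\cS(N,L[i])=\varinjlim_n\Hom_\cD(N,\Omega^nL[n+i]).
\]
The kernel of the $n$th transition map is a quotient of the first of the following groups, and its cokernel embeds in the second:
\begin{equation}
\label{eq:error}
\Hom_\cD(N,F_n[n+i]),\qquad\Hom_\cD(N,F_n[n+i+1]).
\end{equation}

\begin{lemma}
\label{lem:stable}
There is an isomorphism $w\colon M\to M\langle\one\rangle$ in $\cS$, and
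\[
\bigoplus_{\beta,i}\Hom_\cS(M,M(-\beta)[i])=k[w,w^{-1}].
\]
\end{lemma}

\begin{proof}
The isomorphism comes from \eqref{eq:M}. It then suffices to compute the left side for $i\geq1$. In this range the groups \eqref{eq:error} vanish by Proposition~\ref{prop:gorenstein}, so we need only find $\Ext^i_R(M,M)$.

Apply $\Hom_A(-,P_1)$ to the resolution \eqref{eq:res1}. By Proposition~\ref{prop:cy}(2), we obtain an exact sequence of graded vector spaces
\[
0\to e_1Ae_1\to M^{\oplus2}\to\bigoplus_iM(\eps_i)\to\bigoplus_SM(\eps_S)\to e_1Ae_1(\one)\to k(\one)\to0.
\]
Let $F$ be the periodic resolution of $M$ coming from \eqref{eq:M}. The complex $\Hom_R(F,M)$ is formed from shifted copies of the three middle terms of this sequence. Consecutive copies are joined by the composite map through $e_1Ae_1$. Its cohomology in positive degrees is therefore $k(m\one)$ in degree $3m$ for each $m\geq1$, and zero elsewhere. These spaces are spanned by the powers of $w$.
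\end{proof}

\begin{proposition}
\label{prop:dual}
Let $\beta_1,\dots,\beta_8$ be the list $\eps_1,\ \eps_2,\ \eps_3,\ \eps_{\{1,2\}},\ \eps_{\{1,3\}},\ \eps_{\{2,3\}},\ \one,\ \one$.
\begin{enumerate}
\item $\hL$ is the ring of $8\times8$ matrices over $k[w,w^{-1}]$, where $w$ has weight $\one$ and the matrix unit $e_{jl}$ has weight $\beta_l-\beta_j$.
\item The natural map $\Lambda\to\hL$ is injective. It is bijective in degrees at least $4$, and its cokernel is one-dimensional in degree $3$. In particular, $\Lambda$ is a finite module over the central subring $k[w^2]$.
\item The socle of the right $\Lambda$-module $\hL/\Lambda$ is its one-dimensional component of degree $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Free modules vanish in $\cS$, so \eqref{eq:k} exhibits $k$ as an iterated extension of the objects $M\langle\beta_j\rangle$. By Lemma~\ref{lem:stable}, $\Hom_\cS(M\langle\beta\rangle,M\langle\beta'\rangle[1])=0$ for all $\beta,\beta'$. Hence $k\cong\bigoplus_jM\langle\beta_j\rangle$ in $\cS$, and (1) follows from the same lemma.

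(2) Take $N=k$, $L=k(-\beta)$, and $i=|\beta|$ in \eqref{eq:error}, with $F$ the minimal resolution of $L$. Then $F_n$ is generated in total degree $n+i$. By Proposition~\ref{prop:gorenstein}, $\Hom_\cD(k,R(-\delta)[m])$ vanishes unless $\delta=\one$ and $m=4$. The first group in \eqref{eq:error} could thus be nonzero only if $n+i$ were equal to both $3$ and $4$, so it always vanishes. The second can be nonzero only if $n+i=3$, which is impossible when $i\geq4$. This proves injectivity, and bijectivity in degrees at least $4$.

By (1), $\dim_k\hL_3=3^2+3^2+2^2=22$, while $\dim_k\Lambda_3=21$ by Proposition~\ref{prop:koszul}. Finally, $w^2$ has degree $6$, so it lies in $\Lambda$, and $\hL_{\geq0}$ is a finite $k[w^2]$-module containing $\Lambda$.

(3) Let $R^!$ be the quadratic dual of $R$, which is Koszul and is isomorphic to $\Lambda$ or its opposite, depending on conventions \cite{PP}. The Koszul resolution computes $\Ext_R(k,R)$ as the cohomology of $R\otimes R^!$, where the differential is multiplication on one side by the canonical element of $R_1\otimes R^!_1$. This description is symmetric in $R$ and $R^!$. So Proposition~\ref{prop:gorenstein} shows that $\bigoplus_i\Ext^i_\Lambda(k,\Lambda)$ is one-dimensional, on either side.

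Since $w^2\in\Lambda$ is invertible in $\hL$, we have $\Hom_\Lambda(k,\hL)=0$. The socle of $\hL/\Lambda$ therefore embeds in $\Ext^1_\Lambda(k,\Lambda)$, and has dimension at most one. By (2), it contains the component of degree $3$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main1}. We have not shown that $w$ itself lies in $\Lambda$, but the $\Z^3$-grading lets us adjust it so that it does.

\begin{lemma}
\label{lem:normal}
There is a normal element $u\in\Lambda_3$ which is invertible in $\hL$.
\end{lemma}

\begin{proof}
Let $T=\{\tau\in(k^\times)^3\mid\tau_1\tau_2\tau_3=1\}$. For $\tau\in T$, consider the unit
\[
w_\tau=\sum_{j=1}^8\tau^{\beta_j}e_{jj}w\ \in\ \hL_\one .
\]
By Proposition~\ref{prop:dual}(1), conjugation by $w_\tau$ acts on $\hL_\beta$ as the scalar $\tau^{-\beta}$. It thus preserves the graded subalgebra $\Lambda$, and we need only find $\tau$ with $w_\tau\in\Lambda$.

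Let $\lambda$ be a linear functional on $\hL_3$ with kernel $\Lambda_3$. It is nonzero in just one weight. If that weight is not $\one$, then every $\tau$ works, so assume that it is $\one$. We claim that $\lambda(e_{jj}w)\neq0$ for $j=1,2,3$.

For such $j$, no other $\beta_l$ is congruent to $\beta_j$ modulo $\Z\one$, so $e_{jj}\hL_\one=ke_{jj}w$. If the claim failed for $j$, we would therefore have $e_{jj}\hL_{\geq3}\subseteq\Lambda$. The image of $e_{jj}\hL$ in $\hL/\Lambda$ would then be a right $\Lambda$-submodule concentrated in degrees at most $2$. It is nonzero, since $e_{jj}\hL$ has elements of negative degree. Its top component would lie in the socle, contradicting Proposition~\ref{prop:dual}(3).

By the claim, the regular function $\tau\mapsto\lambda(w_\tau)=\sum_j\tau^{\beta_j}\lambda(e_{jj}w)$ on $T$ involves the three distinct characters $\tau_1,\tau_2,\tau_3$ with nonzero coefficients. It is thus not a unit, and it has a zero because $k$ is algebraically closed.
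\end{proof}

\begin{theorem}
\label{thm:frobenius}
Let $E=\Lambda/u\Lambda$, with $u$ as in Lemma~\ref{lem:normal}.
\begin{enumerate}
\item $E$ is a Frobenius algebra with $h_E(t)=(1+t)^6$. It has $6$ generators, $21$ quadratic relations, and one cubic relation.
\item We have
\[
\sum_{n\geq0}\dim_k\Ext^n_E(k,k)\,t^n=\frac{1+t^3}{(1-t)^6(1-t^2)},
\]
so that $E$ has complexity $7$.
\item $\Ext_E(k,k)$ is neither left nor right noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The element $u$ is regular and normal of degree $3$, so the Hilbert series follows from Proposition~\ref{prop:koszul}. The quadratic algebra $\Lambda$ has $6$ generators and $36-15=21$ relations, and $u$ adds one more. Up to a shift, the right $\Lambda$-module $E$ is isomorphic to $u^{-1}\Lambda/\Lambda\subseteq\hL/\Lambda$. It therefore has a one-dimensional socle, by Proposition~\ref{prop:dual}(3). A finite-dimensional local algebra with a one-dimensional right socle embeds in the injective hull of $k$, which has the same dimension, and so it is Frobenius.

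(2),(3) Since $u$ is regular and normal, $\Tor^\Lambda_i(k,E)$ is one-dimensional for $i=0,1$ and zero otherwise. The change of rings spectral sequence then gives a long exact sequence
\[
\cdots\to\Ext^{n-2}_E(k,k)\to\Ext^n_E(k,k)\xrightarrow{\ \phi\ }\Ext^n_\Lambda(k,k)\to\Ext^{n-1}_E(k,k)\to\cdots,
\]
in which $\phi$ is the algebra homomorphism induced by $\Lambda\to E$; compare \cite[Theorem 1.11]{KKZ}. The map $\phi$ is bijective for $n=1$, because $u$ has degree $3$. By Koszul duality, $\Ext_\Lambda(k,k)$ is isomorphic to $R$ or its opposite, and is generated in degree $1$. Hence $\phi$ is surjective.

The long exact sequence now breaks into short ones, giving
\[
\dim_k\Ext^n_E(k,k)=\dim_k\Ext^{n-2}_E(k,k)+\dim_kR_n .
\]
Together with Proposition~\ref{prop:koszul}, this proves (2). Finally, $\Ext_E(k,k)$ has $R$ or its opposite as a factor ring, so (3) follows from Proposition~\ref{prop:noeth}.
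\end{proof}

\begin{thebibliography}{KKZ}

\bibitem[AIR]{AIR} C. Amiot, O. Iyama, and I. Reiten, \emph{Stable categories of Cohen-Macaulay modules and cluster categories}, Amer. J. Math. \textbf{137} (2015), 813--857.

\bibitem[AS]{AS} M. Artin and W. F. Schelter, \emph{Graded algebras of global dimension $3$}, Adv. Math. \textbf{66} (1987), 171--216.

\bibitem[AV]{AV} M. Artin and M. Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra \textbf{133} (1990), 249--271.

\bibitem[Br]{Br} N. Broomhead, \emph{Dimer models and Calabi-Yau algebras}, Mem. Amer. Math. Soc. \textbf{215} (2012), no.~1011.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr., vol. 262, Amer. Math. Soc., 2021.

\bibitem[Gu]{Gu} T. H. Gulliksen, \emph{A homological characterization of local complete intersections}, Compositio Math. \textbf{23} (1971), 251--255.

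\bibitem[KKZ]{KKZ} E. Kirkman, J. Kuzmanovich, and J. J. Zhang, \emph{Noncommutative complete intersections}, J. Algebra \textbf{429} (2015), 253--286.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser., vol. 37, Amer. Math. Soc., 2005.

\bibitem[Pr]{Pr} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\bibitem[RR1]{RR1} M. L. Reyes and D. Rogalski, \emph{Graded twisted Calabi-Yau algebras are generalized Artin-Schelter regular}, Nagoya Math. J. \textbf{245} (2022), 100--153.

\bibitem[RR2]{RR2} M. L. Reyes and D. Rogalski, \emph{Growth of graded twisted Calabi-Yau algebras}, J. Algebra \textbf{539} (2019), 201--259.

\bibitem[Ro]{Ro} D. Rogalski, \emph{Artin-Schelter regular algebras}, Contemp. Math., vol. 801, Amer. Math. Soc., 2024; arXiv:2307.03174.

\bibitem[RS]{RS} D. Rogalski and S. J. Sierra, \emph{Some noncommutative projective surfaces of GK-dimension $4$}, arXiv:1101.0737.

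\bibitem[Sm]{Sm} S. P. Smith, \emph{Some finite-dimensional algebras related to elliptic curves}, CMS Conf. Proc., vol. 19, Amer. Math. Soc., 1996, pp.~315--348.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{A translation principle for the four-dimensional Sklyanin algebras}, J. Algebra \textbf{184} (1996), 435--490.

\bibitem[YZ]{YZ} A. Yekutieli and J. J. Zhang, \emph{Homological transcendence degree}, Proc. London Math. Soc. (3) \textbf{93} (2006), 105--137.

\end{thebibliography}

\end{document}
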